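# A short proof of Krein's criterion for convergence to the first two Wiener chaoses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krein characterised convergence in law from a finite sum of Wiener chaoses to a quadratic polynomial in finitely many Gaussian variables. We prove his theorem in full from textbook facts. Its algebraic part reduces to the uniqueness of Taylor polynomials. Its analytic part reduces, by a Gaussian rotation, to a change of variables on an interval. No total variation convergence theorem or Carbery–Wright inequality is used.

## 1. The theorem, earlier proofs, and what is new

Let $W$ be a Brownian motion on $[0,T]$, let $H=L^2[0,T]$, and write $W(f)=\int f\,dW$. Let $\mathcal C_p$ be the sum of the Wiener chaoses of orders $0,\dots,p$. Equivalently, $\mathcal C_p$ is the $L^2$-closure of the real polynomials of degree at most $p$ in finitely many variables $W(f)$.

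Let $D$ be the Malliavin derivative, $L^{-1}$ the pseudo-inverse of the Ornstein–Uhlenbeck generator, and $\kappa_r$ the $r$-th cumulant. Put
$$\Gamma_0(F)=F,\qquad \Gamma_{r+1}(F)=\langle DF,-DL^{-1}\Gamma_r(F)\rangle_H,\qquad M_r(F)=\Gamma_r(F)-\mathbb E\Gamma_r(F).$$

The target is
$$X=aN+\sum_{j=1}^{k_1}b_j(R_j^2-1)+\sum_{j=1}^{k_2}\big[c_j(S_j^2-1)+d_jS_j\big].$$
Here $N,R_j,S_j$ are independent standard normal variables in the first chaos, the real numbers $b_j,c_j,d_j$ are non-zero, and at least one of $a,k_1,k_2$ is non-zero. Define
$$P(x)=x^{1+\mathbf 1_{[a\ne0]}}\prod_{j=1}^{k_1}(x-b_j)\prod_{j=1}^{k_2}(x-c_j)^2,\qquad m=\deg P-1,$$
$$q_r=\frac{P^{(r+1)}(0)}{(r+1)!\,2^r},\qquad Z(F)=\sum_{r=0}^m q_rM_r(F).$$
Thus $Z(F)$ is Krein's combination of $\Gamma$-operators, with the summation index shifted by one.

**Theorem** (Krein [1, Theorem 1.1]). *Fix $p\ge2$ and let $F_n\in\mathcal C_p$ be centred and non-zero. As $n\to\infty$, the following are equivalent.*

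**(a)** *$\kappa_r(F_n)\to\kappa_r(X)$ for $r=1,\dots,\deg P$, and $\mathbb E\big|\mathbb E[Z(F_n)\mid F_n]\big|\to0$.*

**(b)** *$F_n\to X$ in law.*

### Earlier results and proofs

For sequences in a single chaos, Nualart and Peccati [2] treated normal targets and Nourdin and Peccati [3] treated Gamma targets. Nourdin and Poly [4] treated sequences in the second chaos. Azmoodeh, Peccati and Poly [5] treated the case $a=k_2=0$ of the theorem, with $L^2$-convergence in the sufficient condition.

The only proof of the full theorem that I know is Krein's. It has three substantial components.

1. For (a)⇒(b), it identifies two differential equations through a long comparison of coefficients involving elementary symmetric polynomials. This fills the appendix of [1].
2. For (b)⇒(a), it computes every $M_r(X)$ by iterated contractions to show that $Z(X)=0$.
3. It then invokes the argument of [5]. That argument rests on the theorem of Nourdin and Poly [6] that convergence in law in $\mathcal C_p$ to a non-constant limit implies convergence in total variation. Their proof in turn uses the Carbery–Wright inequality.

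### What is new

The contribution is the proof. Components 1 and 2 are both replaced by one observation: a polynomial of degree at most $m$ equals its Taylor polynomial of order $m$. Component 3 is replaced by the following statement, which has a short direct proof in Section 4.

**Proposition.** *Let $(F_n)$ and $(Z_n)$ be $L^2$-bounded sequences in a fixed $\mathcal C_\ell$. Suppose that $F_n$ converges in law to a variable without atoms, and that $\mathbb E[Z_ne^{itF_n}]\to0$ for every $t\in\mathbb R$. Then $\mathbb E\big|\mathbb E[Z_n\mid F_n]\big|\to0$.*

The idea is to realise the law of $F_n$ through a random trigonometric polynomial whose values at $0$ and $\pi/2$ are independent. This independence forces the limiting polynomial to be non-constant, so no small-ball estimate is needed.

### Credit for ideas

Deriving a differential equation for the characteristic function by Malliavin integration by parts goes back to Nualart and Ortiz-Latorre [7]; see also [1, 3, 8]. Iterating the integration by parts is the idea behind the cumulant formula of [9]. The rotation is that of Maurey and Pisier, and Kane [10] used the fact that it turns Gaussian polynomials into trigonometric ones. Lemma 2 is an elementary case of the continuity of image measures studied by Davydov, and reducing to one-dimensional slices is in the spirit of [11].

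I had no access to the literature beyond [1]. Attributions and comparisons rest on that paper and on memory.

## 2. Standard facts

Besides classical probability, we use three textbook facts [12, Chapter 2], [13, Chapter 5]. Let $F\in\mathcal C_p$ and $G\in\mathcal C_\ell$.

**(F1) Integration by parts.** For $z\in i\mathbb R$,
$$\mathbb E[e^{zF}(G-\mathbb EG)]=z\,\mathbb E\big[e^{zF}\langle DF,-DL^{-1}G\rangle_H\big].$$
This follows from $G-\mathbb EG=-\delta DL^{-1}G$, the duality between $\delta$ and $D$, and the chain rule.

**(F2) Hypercontractivity.** On each $\mathcal C_p$, all $L^s$-norms with $1\le s<\infty$ are equivalent.

**(F3) The bracket.** The variable $\langle DF,-DL^{-1}G\rangle_H$ belongs to $\mathcal C_{p+\ell}$, by the product formula. Its $L^1$-norm is at most $\sqrt p\,\|F\|_2\|G\|_2$, because $\mathbb E\|DF\|_H^2\le p\,\mathbb EF^2$ and $\mathbb E\|DL^{-1}G\|_H^2\le\mathbb EG^2$.

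## 3. Proof of the theorem

Throughout, $z$ lies on the imaginary axis, and derivatives are taken with respect to $z$ along that axis. Write $\phi_F(z)=\mathbb Ee^{zF}$, so that $\phi_F'(z)=\mathbb E[Fe^{zF}]$.

### Step 1. An identity for every $F\in\mathcal C_p$

Let $\gamma_r=\mathbb E\Gamma_r(F)$. By (F1),
$$\mathbb E[e^{zF}M_r(F)]=z\gamma_{r+1}\phi_F(z)+z\,\mathbb E[e^{zF}M_{r+1}(F)].$$
Starting from $F=\gamma_0+M_0(F)$, induction gives, for every $r\ge0$,
$$\phi_F'(z)=(\gamma_0+\gamma_1z+\dots+\gamma_rz^r)\,\phi_F(z)+z^r\,\mathbb E[e^{zF}M_r(F)].$$
Multiply by $q_rz^{m-r}$ and sum over $0\le r\le m$. This yields
$$A(z)\phi_F'(z)=B_F(z)\phi_F(z)+z^m\,\mathbb E[e^{zF}Z(F)],\tag{1}$$
where $B_F$ is a polynomial of degree at most $m$, and
$$A(z)=\sum_{r=0}^mq_rz^{m-r}=2z^{m+1}P\Big(\frac1{2z}\Big)=2^{-m}\prod_{j=1}^{k_1}(1-2b_jz)\prod_{j=1}^{k_2}(1-2c_jz)^2.$$
The polynomial $A$ has degree $m-\mathbf 1_{[a\ne0]}$ and has no zero on $i\mathbb R$.

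Since $\mathbb EZ(F)=0$, the last term of (1) is $o(|z|^m)$ as $z\to0$. Dividing by $\phi_F$ near $0$, we conclude that
$$B_F\text{ is the Taylor polynomial of order }m\text{ of }A\,\phi_F'/\phi_F\text{ at }0.\tag{2}$$
By the definition of cumulants, the $j$-th Taylor coefficient of $\phi_F'/\phi_F$ is $\kappa_{j+1}(F)/j!$. Hence the coefficients of $B_F$ are fixed linear combinations of $\kappa_1(F),\dots,\kappa_{m+1}(F)$. In particular,
$$\text{the cumulant condition in (a) implies }B_{F_n}\to B_X\text{ locally uniformly.}\tag{3}$$

### Step 2. The target

For real $c,d$, a Gaussian integral gives
$$\mathbb Ee^{z(c(N^2-1)+dN)}=(1-2cz)^{-1/2}\exp\Big(-cz+\frac{d^2z^2}{2(1-2cz)}\Big).$$
The function $\phi_X$ is a product of such factors. So it has no zero on $i\mathbb R$, and
$$\frac{\phi_X'(z)}{\phi_X(z)}=a^2z+\sum_{j=1}^{k_1}\frac{2b_j^2z}{1-2b_jz}+\sum_{j=1}^{k_2}\Big[\frac{2c_j^2z}{1-2c_jz}+\frac{d_j^2z(1-c_jz)}{(1-2c_jz)^2}\Big].$$
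Each fraction on the right is bounded at infinity, and its denominator divides $A$. Therefore $A\phi_X'/\phi_X$ is a polynomial of degree at most $\deg A+\mathbf 1_{[a\ne0]}=m$. By (2),
$$A\phi_X'=B_X\phi_X.\tag{4}$$

Write $\phi_n=\phi_{F_n}$ and $Z_n=Z(F_n)$. Combining (1) and (4) gives the identity from which both implications follow:
$$A\phi_X\cdot\Big(\frac{\phi_n}{\phi_X}\Big)'=A\phi_n'-B_X\phi_n=(B_{F_n}-B_X)\phi_n+z^m\,\mathbb E[e^{zF_n}Z_n].\tag{5}$$

### Step 3. (a) implies (b)

We have $|\phi_n|\le1$ and $|\mathbb E[e^{zF_n}Z_n]|\le\mathbb E\big|\mathbb E[Z_n\mid F_n]\big|$. By (a) and (3), the right side of (5) tends to $0$ locally uniformly on $i\mathbb R$.

Since $A\phi_X$ is continuous and has no zero there, $(\phi_n/\phi_X)'\to0$ locally uniformly. As $\phi_n(0)/\phi_X(0)=1$, integration gives $\phi_n\to\phi_X$. Lévy's continuity theorem yields (b).

### Step 4. (b) implies (a)

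By the Paley–Zygmund inequality and (F2), there is $\eta>0$ such that, for all $n$,
$$\mathbb P\big(F_n^2\ge\tfrac12\mathbb EF_n^2\big)\ge\frac{(\mathbb EF_n^2)^2}{4\,\mathbb EF_n^4}\ge\eta.$$
Since $(F_n)$ is tight, it must be bounded in $L^2$, and hence in every $L^s$ with $s<\infty$. By uniform integrability, all moments of $F_n$ converge to those of $X$. This proves the cumulant condition.

Likewise, $\phi_n\to\phi_X$ and $\phi_n'\to\phi_X'$ pointwise. By (4), the middle expression in (5) tends to $0$. Using (3), we obtain
$$\mathbb E[e^{zF_n}Z_n]\to0$$
for $z\ne0$. This also holds for $z=0$, because $\mathbb EZ_n=0$.

By (F2), (F3) and induction on $r$, the sequence $(\Gamma_r(F_n))_n$ lies in $\mathcal C_{(r+1)p}$ and is bounded in $L^2$. So $(Z_n)$ is an $L^2$-bounded sequence in $\mathcal C_{(m+1)p}$.

Finally, $X$ has no atoms: it is a non-constant polynomial of a standard Gaussian vector, and the level sets of such a polynomial are Lebesgue-null. The Proposition now gives $\mathbb E\big|\mathbb E[Z_n\mid F_n]\big|\to0$. ∎

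## 4. Proof of the Proposition

Below, $\sup_h$ denotes the supremum over continuous $h:\mathbb R\to\mathbb C$ with $|h|\le1$. For a real integrable $Z$,
$$\mathbb E\big|\mathbb E[Z\mid F]\big|=\sup_h\big|\mathbb E[Zh(F)]\big|.\tag{6}$$
To see this, write $\mathbb E[Z\mid F]=g(F)$ and approximate $\operatorname{sign}g$ by such functions $h$, almost everywhere for the law of $F$.

Let $\sigma$ be the uniform probability measure on $[0,2\pi]$. Let $\mathcal T$ be the space of real trigonometric polynomials of degree at most $\ell$, with the norm $\|\cdot\|$ of $L^2(\sigma)$. It is finite-dimensional, so convergence in $\mathcal T$ implies uniform convergence of the functions and of their derivatives.

Let $W'$ be an independent copy of $W$ and put
$$W^\theta=W\cos\theta+W'\sin\theta.$$
Each $W^\theta$ is a Brownian motion, with $W^0=W$ and $W^{\pi/2}=W'$. We regard elements of $\mathcal C_\ell$ as measurable functions of the path.

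**Lemma 1.** *For $G\in\mathcal C_\ell$ there is a random element $\widetilde G$ of $\mathcal T$ such that, for each $\theta$, $\widetilde G(\theta)=G(W^\theta)$ almost surely. Moreover, $\mathbb E\|\widetilde G\|^2=\mathbb EG^2$.*

*Proof.* Suppose first that $G$ is a polynomial of degree at most $\ell$ in finitely many $W(f)$. Substituting $W(f)\cos\theta+W'(f)\sin\theta$ for each $W(f)$ defines $\widetilde G$, and Fubini's theorem gives the norm identity.

The linear isometry $G\mapsto\widetilde G$ extends to $\mathcal C_\ell$ by density. For fixed $\theta$, both $\widetilde G(\theta)$ and $G(W^\theta)$ depend $L^2$-continuously on $G$, so they remain equal. ∎

**Lemma 2.** *If $u_n\to u$ and $v_n\to v$ in $\mathcal T$, and $u$ is not constant, then*
$$\sup_h\Big|\int v_n\,h(u_n)\,d\sigma-\int v\,h(u)\,d\sigma\Big|\to0.$$

*Proof.* The derivative $u'$ has finitely many zeros in $[0,2\pi]$. Deleting open intervals of total length $\varepsilon$ around them changes both integrals by $O(\varepsilon)$, uniformly in $n$ and $h$. It therefore suffices to treat the integrals over a compact interval $J$ on which $u'$ does not vanish.

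For large $n$, $|u_n'|$ is bounded below on $J$ by a positive constant independent of $n$. The substitution $x=u_n(\theta)$ gives
$$\int_Jv_n\,h(u_n)\,d\theta=\int_{\mathbb R}h\,g_n\,dx,$$
where $g_n=(v_n/|u_n'|)\circ(u_n|_J)^{-1}$ on $u_n(J)$ and $g_n=0$ elsewhere. Define $g$ in the same way from $u$ and $v$.

The $g_n$ are uniformly bounded and vanish outside a fixed bounded interval. They converge pointwise to $g$, except possibly at the two endpoints of $u(J)$. By dominated convergence, $\int|g_n-g|\,dx\to0$, which proves the claim. ∎

**Proof of the Proposition.** It suffices to show that every subsequence has a further subsequence along which the conclusion holds.

Let $U_n=\widetilde F_n$ and $V_n=\widetilde Z_n$. For each $\theta$, the pair $(U_n(\theta),V_n(\theta))$ has the law of $(F_n,Z_n)$. Hence
$$\mathbb E[Z_nh(F_n)]=\mathbb E\int V_n\,h(U_n)\,d\sigma.\tag{7}$$

By Lemma 1, $\mathbb E(\|U_n\|^2+\|V_n\|^2)$ is bounded. So the pairs $(U_n,V_n)$ are tight in the finite-dimensional space $\mathcal T^2$. Pass to a subsequence that converges in law. By Skorokhod's representation theorem, we may assume that $(U_n,V_n)\to(U,V)$ almost surely, without changing the law of any pair $(U_n,V_n)$. In particular, (7) still holds. By Fatou's lemma, $\mathbb E\|V\|^2<\infty$.

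The variables $U_n(0)$ and $U_n(\pi/2)$ are independent copies of $F_n$. Therefore $U(0)$ and $U(\pi/2)$ are independent and have no atoms, so they differ almost surely. **Thus $U$ is almost surely non-constant.** By Lemma 2,
$$\Delta_n:=\sup_h\Big|\int V_n\,h(U_n)\,d\sigma-\int V\,h(U)\,d\sigma\Big|\to0\quad\text{almost surely.}$$
Here $\Delta_n$ is measurable, being a supremum of continuous functions of $(U_n,V_n,U,V)$. Since $\Delta_n\le\|V_n\|+\|V\|$, the sequence $(\Delta_n)$ is bounded in $L^2$, and so $\mathbb E\Delta_n\to0$.

Define a finite signed Borel measure on $\mathbb R$ by $\nu(E)=\mathbb E\int V\,\mathbf 1_E(U)\,d\sigma$. By (7),
$$\sup_h\Big|\mathbb E[Z_nh(F_n)]-\int h\,d\nu\Big|\le\mathbb E\Delta_n\to0.\tag{8}$$
Taking $h(x)=e^{itx}$ and using the hypothesis, we see that the Fourier transform of $\nu$ vanishes. Hence $\nu=0$, and (6) and (8) give the conclusion. ∎

## 5. Two by-products

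**Sufficiency needs no bound on the chaos order.** Steps 1–3 use only (F1), which holds on $\mathbb D^\infty$, a space preserved by the $\Gamma$-operators. So (a) implies (b) for every sequence in $\mathbb D^\infty$.

**Repeated factors can be removed.** The theorem remains true if $P$ is replaced by the least common multiple of $x^{1+\mathbf 1_{[a\ne0]}}$, the $x-b_j$ and the $(x-c_j)^2$, with $m$ and $q_r$ defined from this polynomial. The corresponding $A$ still has degree $m-\mathbf 1_{[a\ne0]}$, has no zero on $i\mathbb R$, and is divisible by every denominator in Step 2. Nothing else about $A$ was used.
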